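\documentclass[aps,prd,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Optimal detection of band-limited bursts of gravitational radiation in non-Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well a burst of known duration and frequency band, but arbitrary waveform, can be detected in white non-Gaussian noise with independent samples. In the limit of large time-frequency volume we obtain the exact worst-case detection probability of the best filter, and show that nonlinear sliding sums of the data attain it. For a narrow band, the optimal sensitivity is that of the power filter in Gaussian noise whose variance is the inverse Fisher information. If the band omits part of the spectrum, the ordinary power filter is optimal only for Gaussian noise. If it omits nothing, the power filter is optimal for an explicitly characterized class that includes Student and logistic noise.
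\end{abstract}

\maketitle

\section{Introduction}

A search for a gravitational wave burst must often proceed without a waveform. For a supernova, for example, one can estimate the duration and frequency band of the signal, but too little else to build a matched filter. Flanagan and Hughes~\cite{FH} proposed summing the power of the data over the estimated duration and band. Anderson, Brady, Creighton and Flanagan~\cite{ABCF} (ABCF) showed that in Gaussian noise this power filter is optimal in the Neyman-Pearson sense, provided that all waveforms in the window are weighted equally. The result has since been extended to other priors and to networks~\cite{ABCF2,networks}, again for Gaussian noise.

Less is known when the noise is not Gaussian. ABCF state without derivation that their filter remains locally optimal for many such noises. Locally optimal and robust filters have been developed for known waveforms and for weak stochastic signals~\cite{Kassam,ACFR,Rover}. These do not settle the burst problem, because a burst may concentrate its energy in a few samples, where a weak-signal expansion fails. In statistics, exact worst-case error probabilities are known for Gaussian noise~\cite{Ermakov,Ingster}, and orders of magnitude are known under moment conditions~\cite{MS}. We know of no earlier exact result for band-limited signals in non-Gaussian noise.

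This article gives such a result for the noise model of Ref.~\cite{ACFR} in which the samples are independent with a known distribution. In Sec.~II we find the best possible detection probability, Eq.~(\ref{main}), and statistics that attain it. In Sec.~III we evaluate it for narrow bands, Eq.~(\ref{narrow}), and determine exactly when the ordinary power filter is optimal.

\section{The Calibrated Power Statistic}

Over the duration of the burst, the whitened output is a vector of $N$ samples,
\begin{equation}
h=n+s .
\end{equation}
The noise samples $n_j$ are independent, with a common absolutely continuous density $p>0$ and characteristic function $\varphi$. We assume that they have mean zero, variance $\sigma^2$ and finite fourth moment $\mu_4$, and that the Fisher information $I=\int p'^2/p$ is finite. We put $\kappa=\mu_4-3\sigma^4$. Angle brackets denote expectation, and $C$ denotes constants independent of $N$.

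The band $B$ is a finite union of closed intervals of positive length on the frequency circle $\mathbb R/\mathbb Z$, symmetric under $\omega\to-\omega$. Its total length is $\gamma\in(0,1]$. For a single band of width $\delta f$ and sampling interval $\Delta t$, $\gamma=2\,\delta f\,\Delta t$. Let $W_N$ be the space of real vectors whose discrete Fourier transform vanishes unless $k/N\in B$, and extend these vectors periodically. The dimension of $W_N$ is $V=\gamma N+O(1)$. If $\Pi$ is the orthogonal projection onto $W_N$, the power statistic is ${\cal E}=\|\Pi h\|^2$.

A filter is a function $\zeta(h)\in[0,1]$, the probability of announcing a detection. We fix a false alarm probability $\alpha\in(0,1)$ and judge each filter by the signal it detects worst. The best achievable performance is then
\begin{equation}
\beta_N(a)=\sup_{\av{\zeta(n)}\le\alpha}\;
\inf_{\substack{s\in W_N\\ \|s\|^2\ge a\sqrt N}}\av{\zeta(n+s)},
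\label{beta}
\end{equation}
where $a>0$. In Gaussian noise the power filter attains this supremum, because it is optimal on average over each sphere of signals and performs equally at all points of the sphere. Thus Eq.~(\ref{beta}) extends the criterion of ABCF to noise without rotational symmetry.

By a \emph{kernel} of length $m$ we mean a $C^2$ function $g$ on $\mathbb R^m$ with bounded second derivatives and $\av{g(n)}=0$. Write $h^{(j)}=(h_j,\dots,h_{j+m-1})$, with indices taken modulo $N$. The kernel defines a sliding statistic and a response,
\begin{equation}
T_g(h)=\sum_{j=1}^N g(h^{(j)}),\qquad G(u)=\av{g(n+u)} .
\end{equation}
We call $g$ \emph{calibrated} if
\begin{equation}
\sum_{j=1}^N G(s^{(j)})\ge\|s\|^2
\quad\text{for all $N$ and $s\in W_N$}.
\label{cal}
\end{equation}
For $N\ge m$ the left side is $\av{T_g(n+s)}$. It is enough to check large $N$, since repeating a signal multiplies both sides by the same factor. Define
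\begin{equation}
v(g)=\lim_{N\to\infty}\frac{\Var T_g(n)}{N},\qquad
v_*=\inf_{g\ \mathrm{calibrated}}v(g).
\label{vstar}
\end{equation}
When $m$ divides $N$, $T_g$ splits into $m$ sums of independent terms. It follows that $v(g)\le m\av{g^2}$.

Quadratic statistics are the simplest examples. Let $r$ be an even trigonometric polynomial, and let $R$ be the circulant matrix with eigenvalues $r(k/N)$. After its noise mean is subtracted, $h^TRh$ is a sliding statistic. It is calibrated if $r\ge1$ on $B$, and
\begin{equation}
v=2\sigma^4\!\int r^2+\kappa\Big(\int r\Big)^2 .
\label{quad}
\end{equation}
In particular $v_*$ is finite.

Let $\Phi$ be the standard normal distribution function, and $z_\alpha=\Phi^{-1}(1-\alpha)$. Our main result is that, \emph{for every such noise density and band,}
\begin{equation}
\lim_{N\to\infty}\beta_N(a)=\Phi\!\left(\frac{a}{\sqrt{v_*}}-z_\alpha\right),
\label{main}
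\end{equation}
\emph{and thresholds on calibrated statistics come arbitrarily close to this limit.} If $v_*=0$, the right side is read as~1. The rest of this section is the proof.

\emph{Attaining the limit.} Fix a calibrated $g$. The difference $g(n^{(j)}+s^{(j)})-g(n^{(j)})$ is Lipschitz in $n$ with constant $C\|s^{(j)}\|$, so its variance is at most $C\|s^{(j)}\|^2$. Each such term is independent of all but $2m-1$ of the terms. Hence
\begin{equation}
\Var[T_g(n+s)-T_g(n)]\le C\|s\|^2 .
\end{equation}
Let $0<\delta<1$. By Eq.~(\ref{cal}) and Chebyshev's inequality, every signal in Eq.~(\ref{beta}) raises $T_g$ by at least $(1-\delta)a\sqrt N$, except with probability $C/(\delta^2a\sqrt N)$.

Sums of a stationary, finitely dependent sequence with finite variance obey the central limit theorem~\cite{CLT}. Thus $T_g(n)/\sqrt N$ tends to a normal variable of variance $v(g)$. Set the threshold at the $1-\alpha$ quantile of $T_g(n)$. Since $\delta$ is arbitrary, the limiting worst-case detection probability is at least $\Phi(a/\sqrt{v(g)}-z_\alpha)$. Letting $v(g)\to v_*$ gives the lower bound in Eq.~(\ref{main}).

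It remains to show that no filter does better, and we may assume $v_*>0$. Following the strategy used by Ingster~\cite{Ingster} for Gaussian noise, we obtain a least favorable distribution of signals from convex duality. For $\epsilon=1,\frac12,\frac13,\dots$, fix a calibrated kernel $g_\epsilon$ of length $m_\epsilon$ with $v(g_\epsilon)\le v_*+\epsilon$. When $m_\epsilon\le N$, let $U_\epsilon$ be the sum of $g_\epsilon(n^{(j)})$ over $1\le j\le N-m_\epsilon+1$.

\emph{Step 1: duality.} Fix $N\ge2$ and put $v_N=(1-1/N)v_*$. A \emph{window measure} is a finite positive combination of the measures $\sum_{j=1}^L\delta_{s^{(j)}}$ on $\mathbb R^N$, where $L$ is arbitrary, $s\in W_L$, and the windows $s^{(j)}$ have length $N$. Such a measure gives the same distribution to all blocks of consecutive coordinates of a given length.

If a kernel $g$ of length $N$ has $\av{g^2}\le Nv_N$, then $v(g/N)\le v_N<v_*$, so $g/N$ is not calibrated. Some window measure $\nu$ therefore satisfies
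\begin{equation}
\int G\,d\nu<N\int u_1^2\,d\nu .
\label{viol}
\end{equation}
Now list the following countable family of kernels, each with its mean subtracted: the $n_j$, the $n_jn_l$, the $U_\epsilon$, and $\cos\xi\cdot n$ and $\sin\xi\cdot n$ for rational $\xi\in\mathbb R^N$. In the span of the first $D$ of them, the ball $\av{g^2}\le Nv_N$ is compact because $p>0$. Condition (\ref{viol}) is open in $g$, so finitely many measures suffice for the whole ball. By von Neumann's minimax theorem, one convex combination $\nu_D$ of them suffices.

Taking $g=0$ shows that we may normalize $\int u_1^2\,d\nu_D=1$. On this span we then have
\begin{equation}
\Big|\int G\,d\nu_D\Big|\le\sqrt{N/v_N}\;\av{g^2}^{1/2}.
\end{equation}
Pass to a subsequence along which the integral converges for every member of the family. The Riesz representation theorem gives a function $F(n)$ with
\begin{equation}
\av F=0,\quad \av{F^2}\le\frac N{v_N},\quad
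\av{Fg}=\lim_D\int G\,d\nu_D
\label{F}
\end{equation}
for all $g$ in the family.

Recall that a L\'evy exponent is a continuous function $\Psi$, with $\Psi(0)=0$, such that $e^{t\Psi}$ is a characteristic function for all $t\ge0$~\cite{Sato}. The functions $\int(e^{i\xi\cdot u}-1)\,d\nu_D$ are L\'evy exponents. Their gradients at zero converge, and their Hessians are bounded by $\int\|u\|^2d\nu_D=N$. A subsequence thus converges locally uniformly, and by L\'evy's continuity theorem the limit $\Psi$ is again a L\'evy exponent. Equation (\ref{F}) gives
\begin{equation}
\av{F(n)e^{i\xi\cdot n}}=\Psi(\xi)\prod_{j}\varphi(\xi_j),
\label{gen}
\end{equation}
first for rational $\xi$ and then, by continuity, for all $\xi$.

Let $X_t$ be independent of $n$, with characteristic function $e^{t\Psi}$. This is our candidate signal. For any bounded measurable $w$,
\begin{equation}
\av{w(n+X_t)}-\av{w(n)}=\int_0^t\!\av{F(n)\,w(n+X_{t'})}\,dt' .
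\label{flow}
\end{equation}
Indeed, both sides integrate $w$ against finite signed measures, and by Eq.~(\ref{gen}) these measures have the same Fourier transform.

Equation (\ref{gen}) also shows that $\Psi$ is $C^2$ near zero. Differentiating there, we find that $X_t$ has mean $tb$ and covariance $t\Sigma$, where
\begin{equation}
\begin{split}
b&=\av{Fn}=\lim_D\int u\,d\nu_D,\\
\Sigma&=\av{Fnn^T}=\lim_D\int uu^T d\nu_D .
\end{split}
\label{mom}
\end{equation}
Thus $\tr\Sigma=N$, and $\|b\|^2\le\sigma^2\av{F^2}=O(N)$ by Bessel's inequality. The vector $b$ has equal entries and vanishes unless $0\in B$, so $b\in W_N$.

\emph{Step 2: $F$ is asymptotically normal.} Since $g_\epsilon$ is calibrated, each term of $U_\epsilon$ contributes at least $\int u_1^2d\nu_D=1$ in Eq.~(\ref{F}). Hence $\av{FU_\epsilon}\ge N-m_\epsilon+1$. Expanding the square gives
\begin{equation}
\limsup_{N\to\infty}\frac{\av{(F-U_\epsilon/v_*)^2}}N\le\frac{\epsilon}{v_*^2}.
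\label{close}
\end{equation}
Put $Z(x)=\|x\|^2-N\sigma^2$, so that $\av{FZ(n)}=\tr\Sigma=N$. For each $\epsilon$, the pair $(U_\epsilon,Z(n))/\sqrt N$ is asymptotically normal. Letting $\epsilon\to0$ in Eq.~(\ref{close}), we conclude that $(F,Z(n))/\sqrt N$ tends to a centered normal pair. Its first component has variance $1/v_*$, and the covariance of the two components is~1.

\emph{Step 3: $X_t$ is almost in band.} This is trivial for $\gamma=1$. Otherwise let $d(\omega)$ be the distance from $\omega$ to the boundary of $B$, and set $\lambda(\omega)=1/[1+Nd(\omega)]$. Let $H$ be the circulant matrix with eigenvalues $\lambda(k/N)$, and let $e_\omega$ be the unit vector with entries $N^{-1/2}e^{2\pi ij\omega}$.

Write $x$ for the distance from $\omega$ to $k/N$ on the circle. Then $|e_\omega^*e_{k/N}|^2=\sin^2(\pi Nx)/(N\sin\pi x)^2$. This is at most $\min\{1,(2Nx)^{-2}\}$, and it is at least $4/\pi^2$ for the nearest $k$. For $\omega\in B$ it follows that
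\begin{equation}
\|(1-\Pi)e_\omega\|^2\le C\lambda(\omega)\le C'\,e_\omega^*He_\omega .
\end{equation}
By Parseval's identity, $\int uu^Td\nu_D$ is a positive combination of the matrices $e_\omega e_\omega^*$ with $\omega\in B$. So Eq.~(\ref{mom}) gives
\begin{equation}
\tr[(1-\Pi)\Sigma]\le C\tr(H\Sigma)=C\av{FQ},
\end{equation}
where $Q=n^THn-\sigma^2\tr H$.

Now $\av{Q^2}\le C\sum_k\lambda(k/N)^2\le C$, and every entry of $H$ is $O(N^{-1}\log N)$. Also, $g_\epsilon(n^{(j)})$ is uncorrelated with $n_kn_l$ unless both samples lie in its window. Hence $\av{U_\epsilon Q}=O(\log N)$ for fixed $\epsilon$. Equation (\ref{close}) and the Cauchy-Schwarz inequality now yield $\av{FQ}=o(\sqrt N)$. Because $b\in W_N$,
\begin{equation}
\av{\|(1-\Pi)X_t\|^2}\to0\quad\text{for }t=O(N^{-1/2}).
\label{leak}
\end{equation}

\emph{Step 4: the energy of $X_t$ concentrates.} Put $t=\tau/\sqrt N$, with $\tau$ in a bounded interval. Then $\av{\|X_t\|^2}=tN+t^2\|b\|^2=O(\sqrt N)$. In the identity
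\begin{equation}
Z(n+X_t)=Z(n)+\|X_t\|^2+2\,n\cdot X_t ,
\end{equation}
the last term therefore has mean square $O(\sqrt N)$. It is negligible after division by $\sqrt N$.

Apply Eq.~(\ref{flow}) to $w=e^{i\theta Z/\sqrt N}$. By Step 2, $\av{w(n)}$ has a nonzero limit $w_0$, and $\av{Fw(n)}/\sqrt N\to i\theta w_0$. Since $n$ and $X_t$ are independent, the function $y_N(\tau)=\av{e^{i\theta\|X_t\|^2/\sqrt N}}$ satisfies
\begin{equation}
y_N(\tau)=1+i\theta\int_0^\tau y_N(\tau')\,d\tau'+o(1)
\end{equation}
uniformly in $\tau$. Gronwall's inequality gives $y_N(\tau)\to e^{i\theta\tau}$. Hence $\|X_t\|^2/\sqrt N\to\tau$ in probability.

\emph{Step 5: the bound on all filters.} The following argument is in the spirit of semigroup proofs of Gaussian isoperimetry~\cite{BL}. Take any filter with false alarm probability at most $\alpha$, and put $P(\tau)=\av{\zeta(n+X_{\tau/\sqrt N})}$.

By Step 2 and the bound on $\av{F^2}$, we can construct a standard normal variable $Y$, on an enlarged probability space, such that
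\[
\eta_N=\av{|F/\sqrt N-Y/\sqrt{v_*}|}\to0 .
\]
Among random variables $\zeta\in[0,1]$ of mean $P$, the quantity $\av{Y\zeta}$ is largest for the indicator of an upper tail of $Y$. Its value there is $\Phi'(\Phi^{-1}(P))$. Equation (\ref{flow}) thus implies, for almost every $\tau$,
\begin{equation}
\frac{dP}{d\tau}\le\frac{\Phi'(\Phi^{-1}(P))}{\sqrt{v_*}}+\eta_N .
\end{equation}
While $P$ lies in a fixed interval $[\alpha,P_1]$ with $P_1<1$, the function $\Phi^{-1}(P)$ therefore grows at a rate of at most $v_*^{-1/2}+o(1)$. Since $P(0)\le\alpha$ and $P_1$ is arbitrary,
\begin{equation}
P(\tau)\le\Phi(\tau/\sqrt{v_*}-z_\alpha)+o(1),
\label{Pbound}
\end{equation}
uniformly over filters.

Finally we replace $X_t$ by $\Pi X_t$. The score for a shift of the data along any unit vector has variance $I$, so
\[
|\av{\zeta(n+u)}-\av{\zeta(n+u')}|\le\sqrt I\,\|u-u'\| .
\]
By Eq.~(\ref{leak}), the replacement changes $P(\tau)$ by $o(1)$. For $\tau>a$, Step 4 and Eq.~(\ref{leak}) show that $\Pi X_t$ is one of the signals in Eq.~(\ref{beta}) with probability tending to one. The worst-case detection probability is therefore at most $P(\tau)+o(1)$. Letting $\tau$ decrease to $a$ in Eq.~(\ref{Pbound}) completes the proof of Eq.~(\ref{main}).

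\section{Operating Characteristics}

By Eq.~(\ref{main}), the least energy that guarantees a detection probability $\beta>\alpha$ is
\begin{equation}
\|s\|^2=\big\{[z_\alpha+\Phi^{-1}(\beta)]\sqrt{v_*}+o(1)\big\}\sqrt N .
\label{energy}
\end{equation}
We compare this with the power filter, for which ${\cal E}(n+s)={\cal E}(n)+2s\cdot n+\|s\|^2$. Approximating the indicator $1_B$ from above in $L^2$ by trigonometric polynomials shows that ${\cal E}(n)$ is asymptotically normal. Hence the power filter obeys Eq.~(\ref{energy}) with $v_*$ replaced by
\begin{equation}
v_{\cal E}=2\gamma\sigma^4+\gamma^2\kappa\ \ge\ v_* .
\end{equation}
The optimal filter extends the guaranteed range by the factor $(v_{\cal E}/v_*)^{1/4}$. We call the power filter optimal if $v_{\cal E}=v_*$.

\emph{The weak-signal bound.} Suppose in this paragraph that $p'$ is absolutely continuous and that $J=\int p''^2/p$ is finite. Applying Eq.~(\ref{cal}) to small signals $\pm s$ gives $\tr(\Pi\av{\nabla^2T_g})\ge2V$. Integration by parts turns the left side into $\av{T_gS}$, where
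\begin{equation}
S=\sum_{j\ne l}\Pi_{jl}\frac{p'(n_j)p'(n_l)}{p(n_j)p(n_l)}
+\frac VN\sum_j\frac{p''(n_j)}{p(n_j)}
\label{S}
\end{equation}
is the usual locally optimal statistic~\cite{Kassam}. Its variance is $2I^2(V-V^2/N)+JV^2/N$. By the Cauchy-Schwarz inequality,
\begin{equation}
v_*\ge\frac{4\gamma}{2(1-\gamma)I^2+\gamma J}.
\label{local}
\end{equation}
For Gaussian noise, $I=\sigma^{-2}$ and $J=2\sigma^{-4}$, and the right side equals $v_{\cal E}$. This recovers the optimality found by ABCF, in the limit of large $V$.

\emph{Narrow bands.} We now construct a filter that matches Eq.~(\ref{local}) as $\gamma\to0$. Its first part is the power of the score-transformed data, a transformation familiar from Refs.~\cite{Kassam,ACFR,spiked}. Its second part recovers the strong peaks that this transformation clips.

Fix a small $\delta>0$. In this construction, constants may depend on $p$ and $\delta$ but not on $B$. Approximate $-p'/(Ip)$ in $L^2(p)$ by a smooth function of compact support, then center and rescale it. This gives a bounded function $\psi$ with bounded derivatives and
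\begin{equation}
\av\psi=0,\qquad\av{\psi'}=1,\qquad\av{\psi^2}\le(1+\delta)/I .
\end{equation}
The function $M(x)=\av{\psi(n_1+x)}$ satisfies $|M(x)|\le C|x|$. There is also an $\eta>0$ such that $|M(x)-x|\le\delta|x|$ for $|x|\le\eta$.

Choose an even trigonometric polynomial with $1_B\le r\le1+\gamma$ and $\int r\le\gamma(1+\gamma)$, and let $R$ be its circulant matrix. Choose an even $C^2$ function $\rho$ with $0\le\rho''\le1$, such that $\rho=0$ for $|x|\le\eta/32$ and $\rho''=1$ for $|x|\ge\eta/16$. With $y=(Rn)_1$, define
\begin{align}
T_1&=\sum_{j\ne l}R_{jl}\,\psi(h_j)\psi(h_l),\\
T_2&=\sum_j\big[\rho((Rh)_j)-\av{\rho(y)}-\av{\rho'(y)}(Rh)_j\big].
\end{align}
For large $N$, both are sliding statistics.

Let $s\in W_N$, and let $\mathbf M$ be the vector with entries $M(s_j)$. We have $R\ge\Pi$, $R_{jj}\le2\gamma$, and $\|\Pi\mathbf M\|^2\ge2\,\mathbf M\cdot s-\|s\|^2$. It follows that
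\begin{equation}
\av{T_1}\ge(1-2\delta-C\gamma)\|s\|^2-C_1\sum_{|s_j|>\eta}s_j^2 .
\label{T1}
\end{equation}

The mean of $T_2$ is $\sum_j\Gamma((Rs)_j)$, where $\Gamma(0)=\Gamma'(0)=0$ and $\Gamma''(x)=\av{\rho''(y+x)}\ge0$. Since $\av{y^2}\le4\gamma\sigma^2$, for small $\gamma$ we have $|y|\le\eta/16$ with probability at least $\frac12$. Then $\Gamma''\ge\frac12$ for $|x|\ge\eta/8$, and so $\Gamma(x)\ge x^2/8$ for $|x|\ge\eta/2$. For each $j$, either $|(Rs)_j|$ or $|(Rs-s)_j|$ is at least $|s_j|/2$. Moreover $\|Rs-s\|\le\gamma\|s\|$. Hence
\begin{equation}
\sum_{|s_j|>\eta}s_j^2\le32\av{T_2}+4\gamma^2\|s\|^2 .
\label{T2}
\end{equation}
Equations (\ref{T1}) and (\ref{T2}) show that, for a suitable $C$, the following statistic is calibrated:
\begin{equation}
T=\frac{T_1+32C_1T_2}{1-2\delta-C\gamma}.
\label{Tnarrow}
\end{equation}

In pure noise, independence gives
\[
\Var T_1\le2N\gamma(1+\gamma)^2(1+\delta)^2/I^2 .
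\]
For $T_2$ we use the Efron-Stein inequality~\cite{BLM} in the form $\Var T_2\le\sum_k\av{(T_2-T_{2,k})^2}$, where $T_{2,k}$ is $T_2$ evaluated with $n_k=0$. We have $|\partial_k^2T_2|\le\sum_jR_{jk}^2\le4\gamma$. Taylor expansion in $n_k$ about zero therefore gives
\begin{equation}
\Var T_2\le4\sigma^2\av{\|\nabla T_2\|^2}+5N\mu_4(4\gamma)^2 .
\end{equation}
Because $\|R\|\le2$ and $|\rho'(x)|\le Cx^2$,
\begin{equation}
\av{\|\nabla T_2\|^2}\le4N\av{\rho'(y)^2}\le CN\av{y^4}\le CN\gamma^2 .
\end{equation}
Thus $\Var T_2=O(N\gamma^2)$, and the peak term costs nothing at leading order in $\gamma$. As $\delta$ is arbitrary, $v_*\le[2+o(1)]\gamma/I^2$. Combining this with Eq.~(\ref{local}), we find that \emph{if $J$ is finite, then uniformly over bands,}
\begin{equation}
v_*=\frac{2\gamma}{I^2}\,[1+o(1)]\qquad\text{as }\gamma\to0 .
\label{narrow}
\end{equation}
The gain in range over the power filter tends to $\sigma\sqrt I$. By the Cram\'er-Rao inequality, this exceeds one for every non-Gaussian density.

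\emph{When the power filter is optimal.} We now drop the assumption on $J$ and fix $\gamma$. We shall prove the following classification. \emph{For $\gamma<1$, the power filter is optimal if and only if the noise is Gaussian. For $\gamma=1$, it is optimal if and only if}
\begin{equation}
\varphi''+\sigma^2\varphi=-\Psi_0\,\varphi
\label{crit}
\end{equation}
\emph{for some L\'evy exponent $\Psi_0$.}

Suppose that $v_*=v_{\cal E}$. We may then take the $g_\epsilon$ to be quadratic, with $r\to1_B$ in $L^2$. By Eq.~(\ref{close}), $F$ differs from $({\cal E}(n)-\sigma^2V)/v_*$ by $o(\sqrt N)$ in root mean square.

Restrict the exponent $\Psi$ of Step 1 to $m$ consecutive coordinates. The restriction does not depend on their position. Its gradient at zero and the Lipschitz constant of its gradient are bounded uniformly in $N$. Along a subsequence of $N$, these restrictions therefore converge for every $m$ to mutually consistent L\'evy exponents $\Psi_m$.

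To identify $\Psi_m$, sum Eq.~(\ref{gen}) over the $N-m+1$ positions. The sum of exponentials has variance $O(N)$, so replacing $F$ by the centered power statistic over $v_*$ causes an error $o(N)$. Put $c_j=\int_Be^{2\pi ij\omega}d\omega$ and $\ell=\varphi'/\varphi$. Dividing by $N$ and taking the limit, we obtain
\begin{equation}
\begin{split}
v_*\Psi_m(\xi)={}&-\gamma\sum_j\Big[\frac{\varphi''(\xi_j)}{\varphi(\xi_j)}+\sigma^2\Big]\\
&-\sum_{j\ne l}c_{j-l}\,\ell(\xi_j)\ell(\xi_l).
\end{split}
\label{Psim}
\end{equation}
This holds near zero, and it holds everywhere after multiplication by $\prod_j\varphi(\xi_j)$. For $\gamma=1$, the case $m=1$ proves that Eq.~(\ref{crit}) is necessary.

Now let $\gamma<1$. In Eq.~(\ref{quad}), let $r$ approximate the function equal to 1 on $B$ and to $-\gamma\kappa/[2\sigma^4+(1-\gamma)\kappa]$ elsewhere. This gives
\begin{equation}
v_*\le v_{\cal E}-\frac{\gamma^2(1-\gamma)\kappa^2}{2\sigma^4+(1-\gamma)\kappa},
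\end{equation}
where the denominator is positive since $\kappa>-2\sigma^4$. So $v_*=v_{\cal E}$ forces $\kappa=0$.

Let $A_m$ be the matrix $(c_{j-l})_{j,l\le m}$, which satisfies $0\le A_m\le1$. With $\kappa=0$, Eq.~(\ref{Psim}) shows that the covariance associated with $\Psi_m$ is $A_m/\gamma$. By the L\'evy-Khintchine formula~\cite{Sato}, this covariance is at least $\int uu^Td\Lambda_m$, where $\Lambda_m$ is the jump measure of $\Psi_m$. Since $\sum_jc_j^2=\gamma$,
\begin{equation}
\int u^T(1-A_m)u\,d\Lambda_m\le\frac{\tr(A_m-A_m^2)}\gamma=o(m).
\label{jump}
\end{equation}

No term of Eq.~(\ref{Psim}) involves three coordinates. Take central second differences at zero in three distinct coordinates $j,k,l$. The L\'evy-Khintchine formula gives, for all small $\xi$,
\[
\int\prod_{q\in\{j,k,l\}}(1-\cos\xi_qu_q)\,d\Lambda_m=0 .
\]
Hence almost every jump has at most two nonzero coordinates. For such a vector,
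\[
u^T(1-A_m)u\ge\Big(1-\gamma-\sup_{j\ne0}|c_j|\Big)\|u\|^2 .
\]
The constant is positive. Indeed, for $j\neq0$, $-c_j$ is a Fourier coefficient of the indicator of the complement of $B$, so $|c_j|<1-\gamma$, and $c_j\to0$.

Equation (\ref{jump}) now gives $m\int u^2d\Lambda_1=o(m)$. There are therefore no jumps, and each $\Psi_m$ is a quadratic polynomial. Some $c_j$ with $j\ne0$ is nonzero, because $\gamma<1$. The corresponding mixed derivative of Eq.~(\ref{Psim}) shows that $\ell'$ is constant near zero. Thus $\varphi$ is Gaussian near zero. This fixes all the moments, so the noise is Gaussian. The converse was shown after Eq.~(\ref{local}).

It remains to show that Eq.~(\ref{crit}) is sufficient when $\gamma=1$. Take $F=Z(n)/v_{\cal E}$ and $\Psi(\xi)=\sum_j\Psi_0(\xi_j)/v_{\cal E}$. These satisfy Eq.~(\ref{gen}), with $\tr\Sigma=N$ and $\|b\|^2=O(N)$. The conclusion of Step 2 holds with $v_{\cal E}$ in place of $v_*$, and Step 3 is not needed. Steps 4 and 5 then bound the limit of $\beta_N(a)$ by $\Phi(a/\sqrt{v_{\cal E}}-z_\alpha)$. Hence $v_*=v_{\cal E}$, and the classification is proved.

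\emph{Examples.} Condition (\ref{crit}) holds whenever $-\varphi''/\varphi$ is a constant plus a positive multiple of a characteristic function, for then $\Psi_0$ is a compound Poisson exponent.

For Student noise with $q>4$ degrees of freedom, suitably scaled, $\varphi\propto|\xi|^{q/2}K_{q/2}(|\xi|)$. Bessel's equation gives
\begin{equation}
-\frac{\varphi''}{\varphi}=-1+(q-1)\frac{K_{q/2-1}(|\xi|)}{|\xi|K_{q/2}(|\xi|)} .
\end{equation}
Ismail~\cite{Ismail} proved that $x^{-1/2}K_\mu(\sqrt x)/K_{\mu+1}(\sqrt x)$ is completely monotone for $\mu\ge-1$. The last term is finite at zero, so by Bernstein's theorem it is a positive mixture of Gaussians in $\xi$. Thus Eq.~(\ref{crit}) holds.

For logistic noise, $\varphi=\xi/\sinh\xi$. The partial fraction expansion of $\xi\coth\xi$ gives
\begin{equation}
-\frac{\varphi''}{\varphi}=-1+8\sum_{k\ge1}\frac{k^2\pi^2}{(\xi^2+k^2\pi^2)^2},
\end{equation}
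so the condition holds again.

It fails for Laplace noise, $\varphi=1/(1+\xi^2)$. There $-\varphi''/\varphi$ is the Fourier transform of $(2|x|-1)e^{-|x|}$, so the jump measure would have to be negative near zero.

These examples also show that the weak-signal expansion can be misleading. For the logistic density $e^{-x}/(1+e^{-x})^2$ and $\gamma=1$, Eq.~(\ref{local}) gives $4/J=20$, whereas the true value is $v_*=16\pi^4/45\approx34.6$. The locally optimal statistic (\ref{S}) is then a sum of bounded terms. A burst confined to one sample changes it by only $O(1)$, so its limiting worst-case detection probability is no larger than $\alpha$.

\section{Summary and Discussion}

For bursts of known duration and band in independent noise, the best worst-case operating characteristic is given by Eq.~(\ref{main}). It depends on the noise and the band through one number, the least variance per sample of a sliding statistic whose mean is at least the signal energy.

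The effect of non-Gaussian tails depends strongly on the bandwidth. In a narrow band, the filter (\ref{Tnarrow}) effectively replaces the noise variance by $1/I$, for every waveform. Over the full band, no filter improves asymptotically on the total power in Student or logistic noise. For any band short of the full one, the power filter is optimal only in the Gaussian case treated by ABCF.

The analysis has limitations. It takes $N\to\infty$ at fixed $\alpha$ and $\gamma$ and gives no rate of convergence, whereas the Gaussian result is exact at finite $N$. The noise density must be known, and whitening must leave independent samples. Outside the cases solved in Sec.~III, $v_*$ is specified by the convex problem (\ref{vstar}) and not in closed form. Finally, an instrumental transient that is itself band limited still looks like a signal in one detector. Extending the calibration condition to a network is the natural next step.

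\end{document}
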